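\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Copies of $c_0$ and $S^2$ in subspaces of $V_2^0$]{Convex sets of measures and copies of $c_0$ and $S^2$ in subspaces of $V_2^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apatsidis, Argyros and Kanellopoulos characterized, through the second dual, the subspaces of $V_2^0$ that contain $c_0$ and those that contain the stopping time space $S^2$. We give a short proof of both characterizations. It uses only the separability of $V_2^0$, the identification $(V_2^0)^{**}=V_2$, the Hahn--Banach theorem and basic measure theory.
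\end{abstract}

\maketitle

\section{Introduction.}
Let $V_2$ be the Banach space of real functions on $[0,1]$ that vanish at $0$ and have bounded quadratic variation in the sense of Wiener \cite{W}. The functions whose quadratic variation over fine partitions tends to zero form a separable subspace $V_2^0$. This is a model of the James function space of Lindenstrauss and Stegall \cite{LS}, and Kisliakov \cite{K} showed that its second dual is $V_2$. Thus, for a closed subspace $X$ of $V_2^0$, the elements of $X^{**}$ are functions on $[0,1]$.

Two of the spaces that embed into $V_2^0$ concern us here. One is $c_0$. The other, studied by Buechler \cite{B}, is the quadratic version $S^2$ of Rosenthal's stopping time space. It is obtained by completing the finitely supported families $a=(a_s)$, indexed by the dyadic tree $2^{<\nn}$, in the norm
\[\|a\|_{S^2}=\max\Big\{\Big(\sum_{s\in A}a_s^2\Big)^{1/2}: A\text{ is an antichain}\Big\}.\]
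Each branch of the tree spans a copy of $c_0$ in $S^2$.

Argyros, Manoussakis and Petrakis \cite{AMP} proved that $X$ contains $c_0$ exactly when $X^{**}\setminus X$ contains a continuous function. Later, Apatsidis, Argyros and Kanellopoulos \cite{AAK2} attached to each $f\in V_2$ a measure $\mu_f$, which records the quadratic variation of $f$ at small scales (see Section 2). With $\cM_{X^{**}}=\{\mu_f:f\in X^{**}\}$, their main result reads as follows.

\medskip
\textit{Theorem.} For every closed subspace $X$ of $V_2^0$,
\begin{enumerate}
\item $c_0$ embeds into $X$ if and only if $X^{**}$ is non-separable;
\item $S^2$ embeds into $X$ if and only if $\cM_{X^{**}}$ is non-separable in norm.
\end{enumerate}
\medskip

The proof in \cite{AAK2} is the only one we know of. It passes from $X^{**}$ to $X$ by means of the Odell--Rosenthal theorem \cite{OR}, the optimal sequences of \cite{AK}, and an oscillation estimate on a norming set described in \cite{AMP}. It builds $S^2$ from biorthogonal families and two successive tree systems. When $X^*$ is non-separable, it relies on the theorem of \cite{AAK1} that $X$ contains a certain space $TF$, and on the embedding of $c_0$ into $TF$ from \cite{B}.

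We prove the Theorem without these tools. The argument is organized around the least error $e(f,\mu)$ with which a measure $\mu$ dominates the quadratic variation of $f$. This quantity is convex in the pair $(f,\mu)$, and convexity does most of the work in three steps.

First, we interpolate $f\in X^{**}$ linearly with respect to the continuous part of $\mu_f$. The errors of interpolation are almost dominated by a multiple of $\mu_f$, and the Hahn--Banach theorem puts convex combinations of the interpolants close to $X$ (Proposition \ref{approx}). This quickly settles the case where $\cM_{X^{**}}$ is separable.

Second, we isolate a property of measures, called renewability, which passes to convex combinations. From a convex set of renewable measures, one induction produces the basis of $S^2$ (Proposition \ref{tree}).

Third, we exhibit such sets. If $X^*$ is separable, they come from the first step. If it is not, they come from the same Hahn--Banach argument, applied to step functions (Proposition \ref{nonsep}). This direct argument replaces the theory of $TF$.

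Several ideas are retained from \cite{AAK2}: domination by measures, separation of scales, subtracting two elements of $X^{**}$ to make the jumps small, pairwise singular measures and condensation points, and averaging with square-root weights. Lemmas \ref{measure} and \ref{jumps} and Proposition \ref{approx} are variants of statements found there, and they are proved here in full. Lemma \ref{HB} is a quantitative form of the convexity argument showing that Pe\l czy\'nski's property (u) \cite{P} passes to subspaces. Apatsidis \cite{A} used that argument in proving an analogue of part (2) for the space $S^1$.

\section{Basic facts on $V_2$.}
After fixing the notation, we derive from the definition of $\mu_f$ the few properties that are needed. We then introduce the quantity $e(f,\mu)$.

\subsection{Notation.}
Let $\cA$ be the set of finite families of non-degenerate closed subintervals of $[0,1]$ with disjoint interiors, the empty family included. The \emph{mesh} of a family is the largest length of its members. For $I=[a,b]$ and $\cI\in\cA$ put $I^\circ=(a,b)$ and
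\[f(I)=f(b)-f(a),\qquad v_2^2(f,\cI)=\sum_{I\in\cI}f(I)^2,\qquad \|f\|=\sup_{\cI\in\cA}v_2(f,\cI).\]
Then $V_2=\{f:f(0)=0,\ \|f\|<\infty\}$, and $\|f\|_\infty\le\|f\|$ on $V_2$. A function $f\in V_2$ belongs to $V_2^0$ if $v_2(f,\cI)\to0$ as the mesh of $\cI$ tends to $0$. The members of $V_2^0$ are continuous, and every continuous function of bounded variation that vanishes at $0$ is among them.

Each $f\in V_2$ has one-sided limits and square summable jumps. With $f(0^-)=f(0)$ and $f(1^+)=f(1)$, the formula
\[\Delta f(t)=\big(f(t)-f(t^-),\ f(t^+)-f(t)\big)\]
therefore defines a linear map $\Delta:V_2\to\ell_2([0,1];\rr^2)$.

We take the following from \cite{K} (see also \cite[Theorem E]{AMP}). The space $V_2^0$ is separable, and $(V_2^0)^{**}$ is isometric to $V_2$. The isometry sends $x^{**}$ to the function $t\mapsto x^{**}(\delta_t)$, where $\delta_t$ is the point mass at $t$. On bounded sets the w$^*$-topology is that of pointwise convergence. Throughout, $X$, $Y$ and $Y_n$ denote closed subspaces of $V_2^0$, and $X^{**}$ is identified with the w$^*$-closure of $X$ in $V_2$.

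We write $\cM^+$ for the finite positive Borel measures on $[0,1]$, with the total variation norm, and $\mu^d$ for the atomic part of $\mu$. The w$^*$-topology of $\cM^+$ is separable and metrizable. In this topology $\mu\mapsto\mu(K)$ is upper semicontinuous for closed $K$, and $\mu\mapsto\mu(U)$ is lower semicontinuous for open $U$. Separability of $\cM_{X^{**}}$ always refers to the norm.

For nodes of $2^{<\nn}$, we write $s\sqsubseteq t$ if $t$ extends or equals $s$, and $s\perp t$ if they are incomparable. The immediate successors of $s$ are $s0$ and $s1$.

\subsection{The measure $\mu_f$.}
For $f\in V_2$ let
\[\widetilde\mu_f[a,b]=\lim_{\delta\to0}\ \sup\{v_2^2(f,\cI):\ \cup\cI\subseteq[a,b],\ \cI\text{ has mesh}<\delta\}.\]
As in \cite{AAK2}, $\mu_f\in\cM^+$ is determined by $\|\mu_f\|=\widetilde\mu_f[0,1]$ and $\mu_f[0,t]=\lim_{u\downarrow t}\widetilde\mu_f[0,u]$ for $0\le t<1$.

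\begin{lem}\label{measure}
Let $f,g\in V_2$.
\begin{enumerate}
\item[(i)] $\mu_{f+g}\le2\mu_f+2\mu_g$. Also $\mu_{cf+x}=c^2\mu_f$ for $c\in\rr$ and $x\in V_2^0$.
\item[(ii)] If $U$ is open in $[0,1]$ and $\mu_f(U)>\theta$, there are $\cI\in\cA$ of arbitrarily small mesh with $\cup\cI\subseteq U$ and $v_2^2(f,\cI)>\theta$.
\item[(iii)] For each $\ee>0$, all $\cI$ of small enough mesh satisfy $v_2^2(f,\cI)\le\mu_f(\cup\cI)+\ee$.
\item[(iv)] Each discontinuity of $f$ is an atom of $\mu_f$, and $\|\mu_f^d\|\le4\|\Delta f\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is continuous at $a\in(0,b)$, then $\widetilde\mu_f[0,b]=\widetilde\mu_f[0,a]+\widetilde\mu_f[a,b]$. Indeed, at most one member of a family has $a$ in its interior, and its contribution tends to $0$ with the mesh. Hence $\mu_f[a,b]=\widetilde\mu_f[a,b]$ whenever $a$ and $b$ avoid the countably many points of $(0,1)$ at which $f$ or $t\mapsto\widetilde\mu_f[0,t]$ is discontinuous. Every open set is exhausted by finite disjoint unions of closed intervals whose endpoints avoid a given countable subset of $(0,1)$. This gives (ii). It also gives (i), by outer regularity, since these relations are clear for $\widetilde\mu$.

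For (iii), choose $\delta$ so that $v_2^2(f,\cI)\le\|\mu_f\|+\ee$ for all $\cI$ of mesh less than $\delta$. Given such an $\cI$, enlarge it by the families that (ii) provides in $U=[0,1]\setminus\cup\cI$. We get $v_2^2(f,\cI)+\mu_f(U)\le\|\mu_f\|+\ee$, as required.

The first part of (iv) follows by applying (iii) to a single short interval with the discontinuity as an endpoint. Next, if $f$ is continuous at $t$, then $\mu_f(\{t\})=0$. For suppose $\mu_f(\{t\})>\theta>0$. By (ii), every neighbourhood of $t$ contains a family with $v_2^2>\theta$. If the neighbourhood is small, removing the at most two intervals that contain $t$ leaves $v_2^2>\theta/2$. Repeating this in smaller and smaller neighbourhoods gives infinitely many disjoint such families, contrary to $\|f\|<\infty$.

For arbitrary $t$, let $(\alpha,\beta)=\Delta f(t)$ and $w=\alpha\chi_{[t,1]}+\beta\chi_{(t,1]}$. Since $f-w$ is continuous at $t$, (i) gives $\mu_f(\{t\})\le2\|w\|^2\le4(\alpha^2+\beta^2)$. Now sum over $t$.
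\end{proof}

\begin{lem}\label{jumps}
If $\cM_{X^{**}}$ or $X^*$ is separable, then $\Delta(X^{**})$ is separable.
\end{lem}

\begin{proof}
It suffices to find a countable set outside which all $f\in X^{**}$ are continuous. If $\cM_{X^{**}}$ has a countable dense subset, the atoms of its members form such a set, by Lemma \ref{measure}(iv).

Suppose $X^*$ is separable. For $B$ in a countable base of its norm topology, let $T_B=\{t:\delta_t|_X\in B\}$. Only countably many points of a subset of $\rr$ are isolated in it from the left or from the right. So every $t$ outside a countable set is approached from each side by points $t_n$ with $\delta_{t_n}|_X\to\delta_t|_X$ in norm. For such $t$ and all $f\in X^{**}$, we get $f(t^-)=f(t)=f(t^+)$.
\end{proof}

\subsection{The excess of a function over a measure.}
For $f,g\in V_2$ and $\mu\in\cM^+$ define
\[e(f,\mu)=\sup_{\cI\in\cA}\big(v_2^2(f,\cI)-\mu(\cup\cI)\big),\qquad
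\kappa(f,g)=\sup_{\cI\in\cA}\sum_{I\in\cI}|f(I)g(I)|.\]
The following properties are immediate and will be used freely. The function $e$ is non-negative, convex in the pair $(f,\mu)$, and decreasing in $\mu$. Moreover,
\begin{gather*}
e(cf,c^2\mu)=c^2e(f,\mu),\qquad \|f\|^2\le\|\mu\|+e(f,\mu),\\
|e(f,\mu)-e(g,\nu)|\le(\|f\|+\|g\|)\|f-g\|+\|\mu-\nu\|.
\end{gather*}
If $y$ is continuous, shrinking the intervals slightly shows that
\begin{equation}\label{open}
e(y,\mu)=\sup_{\cI\in\cA}\sum_{I\in\cI}\big(y(I)^2-\mu(I^\circ)\big).
\end{equation}

\begin{lem}\label{excess}
Let $y,y_1,\dots,y_k\in V_2^0$.
\begin{enumerate}
\item[(i)] If $(x_n)$ is bounded in $V_2$ and $\|x_n\|_\infty\to0$, then $\kappa(y,x_n)\to0$.
\item[(ii)] Put $\gamma=\sum_{i<j}\kappa(y_i,y_j)$. For all $\cI\in\cA$ and $\mu\in\cM^+$,
\[v_2^2\Big(\sum_iy_i,\cI\Big)\ge\sum_iv_2^2(y_i,\cI)-2\gamma,\qquad
e\Big(\sum_iy_i,\mu\Big)\le\sum_ie(y_i,\mu)+3\gamma.\]
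\item[(iii)] The map $\mu\mapsto e(y,\mu)$ is w$^*$-upper semicontinuous on $\cM^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\ee>0$, choose $\delta>0$ such that $v_2(y,\cI)\le\ee$ for all $\cI$ of mesh less than $\delta$. Any family has at most $1/\delta$ members of length at least $\delta$.

(i) Treating short and long intervals separately, we obtain
\[\kappa(y,x_n)\le\ee\|x_n\|+2\delta^{-1}\|y\|\,\|x_n\|_\infty.\]

(ii) For the first inequality, expand the squares. The second reduces by induction to $k=2$, since $\kappa$ is subadditive in each variable. For $k=2$, use $(\alpha+\beta)^2\le\max(\alpha^2,\beta^2)+3|\alpha\beta|$ in (\ref{open}), and split the family according to which of $|y_1(I)|$ and $|y_2(I)|$ is larger.

(iii) Let $\mu_n\to\mu$ in the w$^*$-topology. Choose families $\cI_n$ of intervals of length at least $\delta$ that attain the supremum (\ref{open}) for $\mu_n$ to within $2\ee^2$. Pass to a subsequence along which $e(y,\mu_n)$ tends to its upper limit, the $\cI_n$ have the same cardinality, and their endpoints converge. The limit intervals form a family in $\cA$. If $I_n\to I$, then $y(I_n)\to y(I)$ and $\liminf\mu_n(I_n^\circ)\ge\mu(I^\circ)$. Hence $\limsup e(y,\mu_n)\le e(y,\mu)+2\ee^2$.
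\end{proof}

\section{On the approximation of elements of the second dual.}
The first lemma of this section lets us choose approximants freely and move them into a given subspace afterwards. We then apply it to interpolants adapted to $\mu_f$.

\begin{lem}\label{HB}
Let $(g_n)$ be a bounded sequence in $V_2$ that converges pointwise to $f$, and suppose $\dist(g_n,V_2^0)\to0$. Then
\[\dist(\conv\{g_n:n\in\nn\},Y)\le\dist(f,Y^{**}).\]
\end{lem}

\begin{proof}
Let $d$ be the left-hand side. By the Hahn--Banach theorem, some $\Phi\in V_2^*$ of norm at most $1$ vanishes on $Y$ and satisfies $\Phi(g_n)\ge d$ for all $n$. Let $\phi$ be the w$^*$-continuous extension of $\Phi|_{V_2^0}$ to $V_2$. Since $\Phi-\phi$ vanishes on $V_2^0$, we have $\phi(f)=\lim\phi(g_n)=\lim\Phi(g_n)\ge d$. Finally, $\|\phi\|\le1$ and $\phi$ vanishes on $Y^{**}$.
\end{proof}

\begin{prop}\label{approx}
Let $f\in Y^{**}$.
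\begin{enumerate}
\item[(i)] $\dist(f,Y)^2\le8\|\mu_f\|$.
\item[(ii)] Let $\ee>\|\mu_f^d\|$, and let $U$ be open with $\mu_f(U)>1$. Then there are $x\in Y$ and $\cI\in\cA$ such that
\[\|x\|_\infty\le4\sqrt\ee,\qquad e(x,32\mu_f)\le36\ee,\qquad \cup\cI\subseteq U,\qquad v_2(x,\cI)>1.\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\ee>\|\mu_f^d\|$ and put $\omega=\mu_f-\mu_f^d$. Since $\omega$ has no atoms, Lemma \ref{measure}(iii) gives $\delta>0$ such that
\begin{equation}\label{fine}
v_2^2(f,\cI)\le\omega(\cup\cI)+\ee\qquad\text{and}\qquad f(I)^2\le\ee
\end{equation}
for all families $\cI$ of mesh less than $\delta$ and all intervals $I$ of length less than $\delta$.

Take a partition of $[0,1]$ of mesh less than $\delta$. On each cell $J=[a,b]$ choose an atomless probability measure $p_J$ with $\omega|_J=\omega(J)p_J$, and define
\[g(t)=f(a)+f(J)\,p_J[a,t]\qquad(t\in J).\]
The function $g$ is continuous and piecewise monotone, so $g\in V_2^0$. For $t\in J$,
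\begin{equation}\label{unif}
|f(t)-g(t)|\le\max\big(|f(t)-f(a)|,|f(t)-f(b)|\big)\le\sqrt\ee.
\end{equation}
For an interval $I\subseteq J$,
\[g(I)^2\le f(J)^2p_J(I)\le\omega(I)+\big(f(J)^2-\omega(J)\big)^+p_J(I).\]
By (\ref{fine}), $\sum_J(f(J)^2-\omega(J))^+\le\ee$. Thus $v_2^2(g,\cI')\le\omega(\cup\cI')+\ee$ whenever each member of $\cI'$ lies in a cell.

Now let $\cI\in\cA$ be arbitrary. Since $f-g$ vanishes at the partition points, its increment over any $I\in\cI$ is the sum of its increments over at most two non-overlapping subintervals of $I$, each lying in a cell. If $\cI'$ is the family of all these subintervals, then
\[v_2^2(f-g,\cI)\le2v_2^2(f-g,\cI')\le4v_2^2(f,\cI')+4v_2^2(g,\cI')\le8\omega(\cup\cI)+8\ee.\]
We have shown that
\begin{equation}\label{convex}
\|f-g\|_\infty\le\sqrt\ee\qquad\text{and}\qquad e(f-g,8\omega)\le8\ee.
\end{equation}

Carry this out for a sequence of partitions with mesh tending to $0$, chosen so that each discontinuity of $f$ is eventually a partition point. The resulting functions $g_n$ are bounded in $V_2$ by (\ref{convex}), and they converge pointwise to $f$ by (\ref{unif}). Lemma \ref{HB} gives $g_n'\in\conv\{g_k:k\ge n\}$ and $h_n\in Y$ with $\|g_n'-h_n\|\to0$. By convexity, each $g_n'$ satisfies (\ref{convex}). Hence $\dist(f,Y)^2\le8\|\omega\|+8\ee$, and letting $\ee\downarrow\|\mu_f^d\|$ proves (i).

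For (ii), note that $h_n\to f$ pointwise. After dropping finitely many terms, we have $\|f-h_n\|_\infty\le2\sqrt\ee$ and $e(f-h_n,8\mu_f)\le9\ee$ for all $n$. Since $h_1\in V_2^0$, Lemma \ref{measure}(ii) gives $\cI$ with $\cup\cI\subseteq U$ and $v_2(f-h_1,\cI)>1$. Put $x=h_n-h_1$, with $n$ so large that $v_2(x,\cI)>1$. The other two estimates hold because $x/2$ is the average of $h_n-f$ and $f-h_1$.
\end{proof}

\section{On the subspaces with $\cM_{X^{**}}$ separable.}
For these subspaces, one lemma both produces $c_0$ and excludes $S^2$.

\begin{lem}\label{czero}
Let $(f_n)$ be a sequence in $V_2$ such that $(\mu_{f_n})$ and $(\Delta f_n)$ converge in norm. Suppose that $g_n=f_{2n}-f_{2n-1}$ belongs to $Y_n^{**}$ and $\dist(g_n,Y_n)>3$ for all $n$. Then there are $x_n\in Y_n$ such that a subsequence of $(x_n)$ is equivalent to the basis of $c_0$.
\end{lem}

\begin{proof}
We have $\|\mu_{g_n}\|>1$ by Proposition \ref{approx}(i), and $\|\mu_{g_n}^d\|\to0$ by Lemma \ref{measure}(iv). So Proposition \ref{approx}(ii) gives $x_n\in Y_n$ with $\|x_n\|>1$, $\|x_n\|_\infty\to0$ and $e(x_n,32\mu_{g_n})\to0$. The measures $64(\mu_{f_{2n}}+\mu_{f_{2n-1}})$ dominate $32\mu_{g_n}$ and converge in norm to some $\mu$. Hence $e(x_n,\mu)\to0$, and in particular $(x_n)$ is bounded.

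By Lemma \ref{excess}(i), we may pass to a subsequence with $\sum_ne(x_n,\mu)\le1$ and $\sum_{m<n}\kappa(x_m,x_n)\le1/3$. For finitely supported $(a_n)$ with $\max|a_n|=1$, Lemma \ref{excess}(ii) then gives
\[\frac13\le\Big\|\sum_na_nx_n\Big\|^2\le\|\mu\|+2.\qedhere\]
\end{proof}

\begin{prop}\label{sep}
Suppose that $\cM_{X^{**}}$ is separable.
\begin{enumerate}
\item[(i)] If $X^{**}$ is non-separable, then $c_0$ embeds into $X$.
\item[(ii)] $S^2$ does not embed into $X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{jumps}, the metric space $\cM_{X^{**}}\times\Delta(X^{**})$ is separable. So every uncountable subset of $X^{**}$ contains a sequence of distinct elements $f_n$ for which $(\mu_{f_n})$ and $(\Delta f_n)$ converge in norm.

(i) Since $X^{**}/X$ is non-separable, there is an uncountable subset of $X^{**}$ whose distinct members $f,g$ satisfy $\dist(f-g,X)>3$. Choose $(f_n)$ in it as above, and apply Lemma \ref{czero} with $Y_n=X$.

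(ii) Suppose that $(y_s)_{s\in2^{<\nn}}$ in $X$ is equivalent to the basis of $S^2$, and let $Y$ be its closed span. After scaling, the coordinate functionals $y_s^*\in Y^*$ have norm at most $1/4$. Along a branch $\sigma\in2^\nn$ the $y_s$ are equivalent to the basis of $c_0$, so the w$^*$-sum $f_\sigma=\sum_ky_{\sigma|k}$ exists in $Y^{**}$. For $\sigma\ne\tau$ and $y\in Y$ we have $y_{\sigma|k}^*(f_\sigma-f_\tau-y)\to1$. Thus $\dist(f_\sigma-f_\tau,Y)\ge4$.

Choose distinct branches $\sigma_n$ such that $(\mu_{f_{\sigma_n}})$ and $(\Delta f_{\sigma_n})$ converge. Passing to a subsequence, we may assume that the $\sigma_n$ leave a fixed branch at strictly increasing levels. They then have pairwise incomparable initial segments $s_n$. Put $f_n=\sum_{k\ge|s_n|}y_{\sigma_n|k}$. This differs from $f_{\sigma_n}$ by an element of $Y$, so it has the same measure and the same jumps.

Let $Y_n$ be the closed span of the $y_s$ with $s\sqsupseteq s_{2n-1}$ or $s\sqsupseteq s_{2n}$. Lemma \ref{czero} gives a sequence equivalent to the basis of $c_0$ whose terms lie in distinct spaces $Y_n$. But by the definition of the $S^2$-norm, every seminormalized sequence with terms in distinct $Y_n$ is equivalent to the basis of $\ell_2$. This is a contradiction.
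\end{proof}

\section{On the subspaces containing $S^2$.}
The first subsection gives a criterion for $X$ to contain $S^2$. The next two verify it, according to whether $X^*$ is separable or not. The last one deduces the Theorem.

\subsection{Renewable measures.}
Fix $X$ and a convex set $\cC\subseteq\cM^+$.

\begin{defn}\label{renew}
A measure $\mu\in\cC$ is \emph{renewable} if for every w$^*$-neighbourhood $W$ of $\mu$, every $\lambda\in\cM^+$ and every $\ee>0$ there are $x\in X$, $\nu\in\cC\cap W$ and $\cI\in\cA$ with
\[\|x\|_\infty<\ee,\qquad e(x,\nu)<\ee,\qquad\lambda(\cup\cI)<\ee,\qquad v_2^2(x,\cI)>1-\ee.\]
\end{defn}

The family $\cI$ can be made to avoid a closed set $K$, at the cost of $\mu(K)$.

\begin{lem}\label{avoid}
Let $\mu$ be renewable, $\lambda\in\cM^+$, and $K\subseteq[0,1]$ closed. There are a bounded sequence $(x_n)$ in $X$, measures $\nu_n\in\cC$ that w$^*$-converge to $\mu$, and families $\cI_n\in\cA$ of intervals disjoint from $K$, such that
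\[\|x_n\|_\infty+e(x_n,\nu_n)+\lambda(\cup\cI_n)\to0,\qquad \liminf_nv_2^2(x_n,\cI_n)\ge1-\mu(K).\]
\end{lem}

\begin{proof}
Add Lebesgue measure to $\lambda$, and apply the definition with $\ee=1/n$ and shrinking neighbourhoods to get $x_n$, $\nu_n$, $\cI_n$. The sequence $(x_n)$ is bounded since $\|\nu_n\|\to\|\mu\|$, and the mesh of $\cI_n$ tends to $0$. Let $\cI_n'$ consist of the members of $\cI_n$ that meet $K$. For every closed neighbourhood $L$ of $K$,
\[\limsup_nv_2^2(x_n,\cI_n')\le\limsup_n\nu_n(L)\le\mu(L).\]
So this upper limit is at most $\mu(K)$, and we replace $\cI_n$ by $\cI_n\setminus\cI_n'$.
\end{proof}

\begin{lem}\label{conv}
The renewable measures form a convex subset of $\cC$.
\end{lem}

\begin{proof}
Let $\mu=c\mu'+(1-c)\mu''$, where $\mu'$ and $\mu''$ are renewable and $0<c<1$. Fix a w$^*$-open $W\ni\mu$, a measure $\lambda$, and $\ee>0$. Apply Definition \ref{renew} to $\mu'$, with $\lambda+\mu''$ in place of $\lambda$, to get $x$, $\nu$, $\cI$ with $c\nu+(1-c)\mu''\in W$. Then apply Lemma \ref{avoid} to $\mu''$, $\lambda$ and $K=\cup\cI$, noting that $\mu''(K)<\ee$. Put
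\[z_n=\sqrt c\,x+\sqrt{1-c}\,x_n,\qquad \rho_n=c\nu+(1-c)\nu_n\in\cC.\]
By Lemma \ref{excess}(i) and (ii),
\begin{align*}
e(z_n,\rho_n)&\le c\,e(x,\nu)+(1-c)e(x_n,\nu_n)+o(1),\\
v_2^2(z_n,\cI\cup\cI_n)&\ge c\,v_2^2(x,\cI)+(1-c)v_2^2(x_n,\cI_n)-o(1).
\end{align*}
So for large $n$ the triple $z_n$, $\rho_n$, $\cI\cup\cI_n$ meets the requirements of Definition \ref{renew}.
\end{proof}

\begin{prop}\label{tree}
If $\cC$ is the convex hull of a non-empty set of renewable measures, then $S^2$ embeds into $X$.
\end{prop}

\begin{proof}
By Lemma \ref{conv}, every member of $\cC$ is renewable. Fix $\mu_0\in\cC$, a number $M>\|\mu_0\|$, and positive numbers $(\ee_s)_{s\in2^{<\nn}}$ with sum $1/8$. List the nodes level by level, and write $s\prec t$ if $s$ comes before $t$. We choose $x_t\in X$, $\nu_t\in\cC$ and $\cI_t\in\cA$ so that, with $K_t=\cup\cI_t$, the following hold for all $s,t$.
\begin{enumerate}
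\item[(a)] $\|\nu_t\|<M$ and $v_2^2(x_t,\cI_t)>1/2$.
\item[(b)] If $s\sqsubseteq t$, then $e(x_s,\nu_t)<\ee_s$. Otherwise $\nu_t(K_s)<\ee_s$.
\item[(c)] If $s\perp t$, then $K_s\cap K_t=\emptyset$.
\item[(d)] $\sum_{s\prec t}\kappa(x_s,x_t)<\ee_t$.
\end{enumerate}

Suppose that all nodes before $t$ have been treated. Let $\mu=\nu_p$, where $p$ is the immediate predecessor of $t$ in the tree, or $\mu=\mu_0$ if $t$ is the root. Each $s\prec t$ satisfies exactly one of $s\sqsubseteq p$ and $s\perp t$. Apply Lemma \ref{avoid} to $\mu$ with
\[\lambda=\sum_{s\prec t}\nu_s,\qquad K=\bigcup\{K_s:s\prec t,\ s\perp t\}.\]
By (b), $\mu(K)\le1/8$. We take $(x_t,\nu_t,\cI_t)=(x_n,\nu_n,\cI_n)$ for a large $n$. The bound $\|\nu_t\|<M$ and the conditions that (b) imposes on $\nu_t$ for $s\prec t$ are satisfied by $\mu$, and they are w$^*$-open by Lemma \ref{excess}(iii). So they hold for large $n$. The remaining new instances of (b) hold because $e(x_n,\nu_n)\to0$ and $\lambda(\cup\cI_n)\to0$. Lemma \ref{avoid} also gives (c) and the rest of (a), and Lemma \ref{excess}(i) gives (d).

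Let $a$ be finitely supported with $\|a\|_{S^2}=1$, and put $x=\sum_sa_sx_s$. Note that $|a_s|\le1$ for all $s$. Take a finite antichain $A$ with $\sum_{s\in A}a_s^2=1$. By (c), $\bigcup_{s\in A}\cI_s$ belongs to $\cA$. So (a), (d) and Lemma \ref{excess}(ii) give
\[\|x\|^2\ge\sum_{s\in A}a_s^2\,v_2^2(x_s,\cI_s)-\frac28\ge\frac14.\]

For the upper estimate, let $m_s$ be the maximum of $\sum_{t\in A}a_t^2$ over the antichains $A$ consisting of nodes $t\sqsupseteq s$. Then $m_\emptyset=1$ and $m_s=\max(a_s^2,m_{s0}+m_{s1})$. The numbers $b_s=m_s-m_{s0}-m_{s1}$ are non-negative, only finitely many are non-zero, and $\sum_{t\sqsupseteq s}b_t=m_s$. Put $\nu=\sum_tb_t\nu_t$, so that $\|\nu\|\le M$. If $a_s\ne0$, then
\[\nu\ge a_s^2\sum_{t\sqsupseteq s}\frac{b_t}{m_s}\,\nu_t,\]
and hence $e(a_sx_s,\nu)\le a_s^2\ee_s$ by (b) and convexity. By (d) and Lemma \ref{excess}(ii),
\[\|x\|^2\le\|\nu\|+e(x,\nu)\le M+\frac18+\frac38.\]
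Thus $(x_s)$ is equivalent to the basis of $S^2$.
\end{proof}

Call an uncountable family $(\rho_i)_{i\in\Gamma}$ in $\cM^+$ \emph{condensed} if every w$^*$-neighbourhood of any $\rho_i$ contains $\rho_j$ for uncountably many $j$. Since the w$^*$-topology has a countable base, every uncountable family becomes condensed after countably many indices are removed. In both applications of Proposition \ref{tree}, $\cC$ will be the convex hull of a condensed family.

\subsection{The case of a separable dual.}

\begin{prop}\label{sepdual}
If $X^*$ is separable and $\cM_{X^{**}}$ is not, then $S^2$ embeds into $X$.
\end{prop}

\begin{proof}
Take a maximal family $(\tau_i)_{i\in\Gamma}$ of pairwise singular positive measures of mass $3$ such that $\tau_i\le\mu_{f_i}$ for some $f_i\in X^{**}$. We claim that $\Gamma$ is uncountable. Otherwise all the $\tau_i$ are absolutely continuous with respect to a single $\tau\in\cM^+$. If some $\mu_f\in\cM_{X^{**}}$ had a non-zero singular part with respect to $\tau$, we could rescale $f$ and add that part to the family. So $\cM_{X^{**}}$ would lie in the separable space $L_1(\tau)$, contrary to the hypothesis.

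Put $\rho_i=128\mu_{f_i}$. We may assume that $(\rho_i)_{i\in\Gamma}$ is condensed, and we let $\cC$ be its convex hull. By Proposition \ref{tree}, it suffices to show that each $\rho_i$ is renewable.

Fix a convex w$^*$-neighbourhood $W$ of $\rho_i$, a measure $\lambda$, and $0<\ee<1/2$. By Lemmas \ref{jumps} and \ref{measure}(iv), there is an uncountable $\Gamma'\subseteq\Gamma$ such that $\rho_j\in W$ and $\|\mu^d_{f_k-f_j}\|<\ee$ for all $j,k\in\Gamma'$. Fix $j\in\Gamma'$. A finite measure is singular to all but countably many members of a pairwise singular family, so some $k\in\Gamma'$ has $\tau_k\perp\lambda+\mu_{f_j}$. Choose an open set $U$ with $\tau_k(U)=3$ and $(\lambda+\mu_{f_j})(U)<\ee$.

Let $f=f_k-f_j$ and $\nu=(\rho_j+\rho_k)/2\in\cC\cap W$. Lemma \ref{measure}(i) gives
\[32\mu_f\le\nu\qquad\text{and}\qquad 3\le\mu_{f_k}(U)\le2\mu_f(U)+2\ee,\]
so $\mu_f(U)>1$. Proposition \ref{approx}(ii) now provides $x\in X$ and $\cI\in\cA$ with
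\[\|x\|_\infty\le4\sqrt\ee,\qquad e(x,\nu)\le36\ee,\qquad\lambda(\cup\cI)<\ee,\qquad v_2(x,\cI)>1.\]
As $\ee$ is arbitrarily small, $\rho_i$ is renewable.
\end{proof}

\subsection{The case of a non-separable dual.}
Here we use elements of $X^{**}$ that vanish off a countable set. The existence of many such elements is known from \cite{AAK1}, and it is reproved below. We approximate one of them by step functions whose jumps lie in the supports of others. The next lemma locates these jumps.

\begin{lem}\label{orthant}
Let $T\subseteq\rr^m$ be uncountable, and suppose that distinct points of $T$ differ in every coordinate. Then there are $t\in T$ and sequences $(p^k)$, $(q^k)$ in $T$ converging to $t$, such that $t_r$ lies strictly between $p_r^k$ and $q_r^k$ for all $k$ and all $r\le m$.
\end{lem}

\begin{proof}
For $t\in T$, let $O(t)$ be the set of open orthants $Q$ such that $t$ is in the closure of $T\cap(t+Q)$. There is an integer $n(t)$ such that $p-t$ lies in a member of $O(t)$ whenever $p\in T$ and $0<|p-t|<1/n(t)$. Uncountably many points of $T$ share the same values $O(t)=O$ and $n(t)=n$. Two of them, $t$ and $t'$, are less than $1/n$ apart. The opposite orthants containing $t'-t$ and $t-t'$ then both belong to $O=O(t)$, which gives the two sequences.
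\end{proof}

\begin{prop}\label{nonsep}
If $X^*$ is non-separable, then $S^2$ embeds into $X$.
\end{prop}

\begin{proof}
Write $|f|_2=(\sum_tf(t)^2)^{1/2}$, and call $\{t:f(t)\ne0\}$ the support of $f$. We always have $\|f\|\le2|f|_2$. If $f$ vanishes on the rationals, then $|f|_2\le\|f\|$, as one sees by joining finitely many points to nearby rationals. For such $f\in V_2$ put
\[\rho_f=8\sum_tf(t)^2\delta_t.\]

Let $\mathcal F$ be a maximal family of disjointly supported functions $f\in X^{**}$ that vanish on the rationals and have $|f|_2=1$. Countably many point evaluations cannot span a dense subspace of $X^*$, so every countable set is contained in the zero set of some non-zero element of $X^{**}$. Hence $\mathcal F$ is uncountable. We may assume that $(\rho_f)_{f\in\mathcal F}$ is condensed, and we let $\cC$ be its convex hull. It suffices to show that each $\rho_f$ with $f\in\mathcal F$ is renewable. Fix a convex w$^*$-neighbourhood $W$ of $\rho_f$, a measure $\lambda$, and $0<\ee<1/3$.

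\medskip
\noindent\textit{Step 1: finitely supported functions.}
Uncountably many $f'\in\mathcal F$ have $\rho_{f'}\in W$ and vanish at the atoms of $\lambda$. Fix an integer $N>\ee^{-2}$. Take uncountably many disjoint sets $\{f_1,\dots,f_N\}$ of such functions, and for each form $g=N^{-1/2}(f_1+\dots+f_N)$. These functions $g\in X^{**}$ are disjointly supported, vanish at the atoms of $\lambda$, and satisfy
\[|g|_2=1,\qquad\|g\|_\infty<\ee,\qquad\rho_g=\frac1N\sum_{i=1}^N\rho_{f_i}\in\cC\cap W.\]
For each $g$, choose points $t_1<\dots<t_m$ in its support and rationals $a_1,\dots,a_m$ with
\begin{equation}\label{finite}
|a_r|\le|g(t_r)|\qquad\text{and}\qquad\Big|g-\sum_{r=1}^ma_r\chi_{\{t_r\}}\Big|_2<\ee.
\end{equation}
Keeping uncountably many $g$, we may assume that $m$ and the $a_r$ do not depend on $g$. Note that $(1-\ee)^2<\sum_ra_r^2\le1$. Let $T$ be the set of the tuples $t=(t_1,\dots,t_m)$, and write $\rho^t$ for the corresponding $\rho_g$. Distinct tuples have no entry in common.

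\medskip
\noindent\textit{Step 2: step functions.}
Take $t$, $(p^k)$ and $(q^k)$ from Lemma \ref{orthant}. Choose $\eta>0$ so that the intervals $L_r=[t_r-\eta,t_r+\eta]$ are disjoint, lie in $(0,1)$, and have total $\lambda$-measure less than $\ee$. Let $I_r^k$ be the closed interval with endpoints $p_r^k$ and $q_r^k$. Passing to a subsequence, we may assume that the tuples $p^1,q^1,p^2,q^2,\dots$ are distinct and that $I_r^k\subseteq L_r^\circ$. Put
\[u_k=\sum_{r=1}^ma_r\chi_{I_r^k},\qquad\nu_k=\tfrac12\big(\rho^{p^k}+\rho^{q^k}\big)\in\cC\cap W.\]
For every closed interval $I$, the first inequality in (\ref{finite}) gives
\[u_k(I)^2\le2\sum_{r:\ I\cap\{p_r^k,q_r^k\}\ne\emptyset}a_r^2\le\tfrac12\nu_k(I).\]
A point belongs to at most two members of a family in $\cA$. Hence $e(u_k,\nu_k)=0$, and in particular $\|u_k\|^2\le8$.

\medskip
\noindent\textit{Step 3: return to $X$.}
The functions $u_k$ converge pointwise to $\sum_ra_r\chi_{\{t_r\}}$, and so do their averages $w_n=\frac1n\sum_{k\le n}u_k$. By (\ref{finite}), this limit is at distance less than $2\ee$ from $X^{**}$. The step function $w_n$ has one-sided jumps of size $|a_r|/n$ at the distinct points $p_r^k$, $q_r^k$ ($k\le n$, $r\le m$). Therefore
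\[\|\mu_{w_n}\|=\frac2n\sum_ra_r^2\le\frac2n,\]
and $\dist(w_n,V_2^0)\to0$ by Proposition \ref{approx}(i). Lemma \ref{HB} gives a convex combination $u=\sum_kc_ku_k$ and an $x\in X$ with $\|x-u\|<2\ee$.

Let $\nu=\sum_kc_k\nu_k\in\cC\cap W$ and $\cI=\{[t_r,t_r+\eta]:r\le m\}$. By convexity, $e(u,\nu)=0$, $\|u\|^2\le8$ and $\|u\|_\infty<\ee$. Moreover $u(t_r)=a_r$ and $u(t_r+\eta)=0$. Consequently
\[\|x\|_\infty<3\ee,\qquad e(x,\nu)<14\ee,\qquad\lambda(\cup\cI)<\ee,\qquad v_2(x,\cI)>1-3\ee.\]
As $\ee$ is arbitrarily small, $\rho_f$ is renewable.
\end{proof}

\subsection{The two characterizations.}

\begin{thm}\label{mainS}
$S^2$ embeds into a closed subspace $X$ of $V_2^0$ exactly when $\cM_{X^{**}}$ is non-separable.
\end{thm}

\begin{proof}
If $\cM_{X^{**}}$ is non-separable, one of Propositions \ref{sepdual} and \ref{nonsep} applies. The converse is Proposition \ref{sep}(ii).
\end{proof}

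\begin{thm}
$c_0$ embeds into a closed subspace $X$ of $V_2^0$ exactly when $X^{**}$ is non-separable.
\end{thm}

\begin{proof}
If $c_0$ embeds into $X$, then $\ell_\infty$ embeds into $X^{**}$. Conversely, let $X^{**}$ be non-separable. If $\cM_{X^{**}}$ is separable, apply Proposition \ref{sep}(i). If it is not, then by Theorem \ref{mainS} the space $X$ contains $S^2$, and hence $c_0$.
\end{proof}

\begin{thebibliography}{AAK2}

\bibitem[A]{A} D. Apatsidis, \textit{Operators on the stopping time space}, arXiv:1503.07756 (2015).

\bibitem[AAK1]{AAK1} D. Apatsidis, S. A. Argyros and V. Kanellopoulos, \textit{On the subspaces of $JF$ and $JT$ with non-separable dual}, J. Funct. Anal. 254 (2008), 632--674.

\bibitem[AAK2]{AAK2} D. Apatsidis, S. A. Argyros and V. Kanellopoulos, \textit{Hausdorff measures and functions of bounded quadratic variation}, Trans. Amer. Math. Soc. 363 (2011), 4225--4262; arXiv:0903.2809.

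\bibitem[AK]{AK} S. A. Argyros and V. Kanellopoulos, \textit{Optimal sequences of continuous functions converging to a Baire-1 function}, Math. Ann. 324 (2002), 689--729.

\bibitem[AMP]{AMP} S. A. Argyros, A. Manoussakis and M. Petrakis, \textit{Function spaces not containing $\ell_1$}, Israel J. Math. 135 (2003), 29--81.

\bibitem[B]{B} S. Buechler, \textit{James function spaces}, Ph.D. thesis, University of Texas at Austin, 1994.

\bibitem[K]{K} S. V. Kisliakov, \textit{A remark on the space of functions of bounded $p$-variation}, Math. Nachr. 119 (1984), 137--140.

\bibitem[LS]{LS} J. Lindenstrauss and C. Stegall, \textit{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

\bibitem[OR]{OR} E. Odell and H. P. Rosenthal, \textit{A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. 20 (1975), 375--384.

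\bibitem[P]{P} A. Pe\l czy\'nski, \textit{A connection between weakly unconditional convergence and weakly completeness of Banach spaces}, Bull. Acad. Polon. Sci. 6 (1958), 251--253.

\bibitem[W]{W} N. Wiener, \textit{The quadratic variation of a function and its Fourier coefficients}, J. Math. and Phys. 3 (1924), 72--94.

\end{thebibliography}

\end{document}
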